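\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BCx}{\mathbb{C}^{\times}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{d^{\times}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Kuznetsov Formula]{A Short Proof of the Kuznetsov Trace Formula for $\PGL_2(\BC)$}
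\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's Kuznetsov trace formula, which holds for every non-uniform lattice in $\PGL_2(\BC)$. The spectral components of a compactly supported Poincar\'e series are computed in the induced model, so the Kirillov model is not needed. The Bessel kernel is then obtained from Tate's local functional equation by cutting one absolutely convergent integral along the unit circle and expanding in power series.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

The trace formula of Kuznetsov \cite{Kuz} and Bruggeman \cite{Bru} relates Kloosterman sums to Fourier coefficients of automorphic forms. We are concerned with its second form, in which the test function is prescribed on the side of the Kloosterman sums. Kuznetsov deduced this form from the first by inverting a Bessel transform. Cogdell and Piatetski-Shapiro \cite{CPS} reached it directly, from a single Poincar\'e series built on the open Bruhat cell of $\PGL_2(\BR)$.

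Over the complex numbers, the spherical formula is contained in the work of Miatello and Wallach \cite{MW}. The formula with all $K$-types was found by Bruggeman and Motohashi \cite{BM2} for $\PSL_2(\BZ[i])$ and extended to congruence groups over imaginary quadratic fields by Lokvenec-Guleska \cite{LG}. Qi \cite{Qi1} proved it for all non-uniform lattices by the method of \cite{CPS}. The analytic core of his proof, quoted from \cite{Qi2}, is the kernel formula, which says that the Weyl element acts on the Kirillov model through an explicit Bessel kernel.

We know of three proofs of the kernel formula; they are compared in \cite[\S 4]{CQ} and \cite[\S 4]{Qi3}. Bruggeman and Motohashi \cite{BM1}, who already pointed out its use for general discrete groups, rely on an integral representation of the kernel that holds for spectral parameters with $|\Re s|<\frac18$. Baruch and Beit-Aharon \cite{BBA} treat $\Re s\neq0$ by means of a new integral formula for Bessel functions. The proof in \cite{Qi2} has no such restriction. It rests on the local functional equations for $\GL_2\times\GL_1$ and on a theory of Mellin and Hankel transforms developed there.

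\vskip 5pt

The purpose of this note is to give a short proof of Qi's theorem that includes the determination of the Bessel kernel. It has two steps.

First, we keep the Poincar\'e series of \cite{CPS,Qi1}, but take it of compact support and compute its spectral components in the induced model. There the Whittaker functional is a Fourier transform on $\BC$. As a result, the whole spectral side is governed by the absolutely convergent integrals
\begin{equation}\label{eq:intro}
\int_{\BCx}\Phi_1(1/x)\,\Phi_2(x)\,\chi(x)\,\dx x,
\end{equation}
where $\chi$ is a character and $\Phi_1,\Phi_2$ are Fourier transforms of functions in $C_c^\infty(\BCx)$.

Second, we evaluate \eqref{eq:intro} by expanding $\Phi_1(1/x)$ in a power series for $|x|>1$, and $\Phi_2(x)$ for $|x|<1$. Each term is an incomplete Tate integral. When these integrals are completed, the corrections from the two regions cancel. The two series that remain are the two products of $J$-Bessel functions in the trace formula.

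We quote four classical results, each stated where it is used: the unitary dual of $\PGL_2(\BC)$, the spectral theorem for $L^2(\Gamma\backslash G)$, the uniqueness of Whittaker models, and Tate's local functional equation for $\BCx$. The first three are also taken for granted in \cite{Qi1}. On the other hand, we need neither the results of \cite{Qi2} nor the unitary structure of the Kirillov model. Estimates for Poincar\'e series, the Dixmier--Malliavin theorem, formulae for non-spherical Whittaker functions and the Weber--Schafheitlin integral also drop out. The function $J_\nu$ enters only through its power series.

Several of the devices are borrowed. The expression of the kernel as a formal integral, of which \eqref{eq:intro} is a smoothed version, goes back to Gelfand, Graev and Piatetski-Shapiro \cite{GGPS}; see also \cite[\S 12]{BM2}. The vectors $v_\nu$ of \S\ref{sec:jacquet} were used for Vorono\"{\i} summation by Beineke and Bump \cite{BB} and by Qi \cite[\S 4]{Qi3}, who obtains their Weyl transform from \cite{Qi2}. Cutting a zeta integral at $|x|=1$ is Riemann's device, and the cancellation is an instance of the ``expansion by regions'' of Feynman integrals \cite{BS,Jan}. The use of a parametrix in Lemma \ref{lem:expansion} follows Duflo and Labesse \cite{DL}.

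\section{Notations and the Main Theorem}

\subsection{ }
Our normalizations are those of \cite{Qi1}. In $G=\PGL_2(\BC)$ put
\[
n(u)=\begin{pmatrix}1&u\\&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad
w=\begin{pmatrix}&-1\\1&\end{pmatrix}.
\]
Let $N=\{n(u)\}$, $B=\{n(u)a(y)\}$ and $K=\SU(2)/\{\pm1\}$, and write $\frg$ for the real Lie algebra of $G$. The group acts on functions by $(g\varphi)(h)=\varphi(hg)$.

The measure $dx$ on $\BC$ is twice the Lebesgue measure, $\dx x=dx/|x|^2$, and $dk$ has mass $1$. For $g=n(u)a(r)k$ with $r>0$, put $dg=2r^{-3}\,du\,dr\,dk$. On the open Bruhat cell,
\begin{equation}\label{eq:haar}
dg=\frac{du_1\,\dx y\,du_2}{4\pi^2|y|^2},\qquad g=n(u_1)a(y)wn(u_2).
\end{equation}
The constant is found from $r=|y|/(1+|u_2|^2)$ and $\int_\BC(1+|u|^2)^{-2}du=2\pi$.

Let $\psi(x)=e^{2\pi i(x+\bar x)}$ and $\psi_\omega(x)=\psi(\omega x)$. The characters of $\BCx$ are $\mu_{s,d}(x)=|x|^{2s}(x/|x|)^d$, with $s\in\BC$ and $d\in\BZ$.

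\subsection{ }
Fix a lattice $\Gamma\subset G$ with a cusp at $\infty$. Let $\fra$ run over representatives of its cusps, and choose $g_\fra\in G$ with $g_\fra\fra=\infty$ and $g_\infty=1$. The group $\Gamma_\fra=\Gamma\cap g_\fra^{-1}Ng_\fra$ equals $g_\fra^{-1}n(\Lambda_\fra)g_\fra$ for a lattice $\Lambda_\fra\subset\BC$. We write $|\Lambda_\fra|$ for its covolume with respect to $dx$, and $m_\fra$ for the index of $\Gamma_\fra$ in the stabilizer of $\fra$ in $\Gamma$. The dual lattice $\Lambda'_\infty$ consists of the $\omega$ for which $\psi_\omega$ is trivial on $\Lambda_\infty$.

Every $\gamma\in G\smallsetminus B$ is uniquely of the form $n(u_1(\gamma))\,wa(c)\,n(u_2(\gamma))$. Put $\Gamma^\fra_c=g_\fra\Gamma\cap Nwa(c)N$ and $\Omega(\Gamma)=\{c:\Gamma_c^\infty\neq\emptyset\}$. For non-zero $\omega,\omega_1,\omega_2\in\Lambda'_\infty$, the Kloosterman sums and the Kloosterman--Selberg zeta functions are
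\begin{align*}
Kl_\Gamma(c;\psi_{\omega_1},\psi_{\omega_2})&=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^\infty_c/\Gamma_\infty}\psi\big(\omega_1u_1(\gamma)+\omega_2u_2(\gamma)\big),\\
Z^\fra_\Gamma(\mu;0,\omega)&=\sum_c\frac1{\mu(c)|c|}\sum_{\gamma\in n(\Lambda_\fra)\backslash\Gamma^\fra_c/\Gamma_\infty}\psi\big(\omega u_2(\gamma)\big).
\end{align*}
Here $\mu=\mu_{s,d}$. The second series converges for large $\Re s$ and is defined elsewhere by analytic continuation (see \S\ref{sec:fourier}).

\subsection{ }\label{sec:reps}
For $\mu=\mu_{s,d}$, let $V(\mu)$ be the space of smooth functions on $G$ with
\[
v(n(u)a(y)g)=\mu(y)|y|\,v(g),
\]
topologized as a subspace of $C^\infty(K)$. Let $V(\mu)_K$ be the subspace of $K$-finite vectors. Each $K$-type occurs in it at most once. If $k\in\SU(2)$ has upper left entry $\kappa$, put $\phi_{s,d}(k)=\kappa^{2d}$ for $d\geq0$ and $\phi_{s,d}(k)=\bar\kappa^{-2d}$ for $d<0$. This defines a vector $\phi_{s,d}\in V(\mu)_K$.

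Every non-trivial irreducible unitary representation of $G$ is a principal series $\pi_d(s)$ with $s\in i\BR$, or a complementary series $\pi_0(s)$ with $0<s<\frac12$. In both cases its $(\frg,K)$-module is isomorphic to $V(\mu_{s,d})_K$ and to $V(\mu_{-\bar s,d})_K$ (see \cite[Chapters II and XVI]{Kna}).

\subsection{ }
For $y\in\BCx$ and $\omega\in\Lambda'_\infty\smallsetminus\{0\}$, the Jacquet integral of $v\in V(\mu)$ and the Fourier coefficient of a function $\varphi$ on $\Gamma\backslash G$ are
\[
\ell_y(v)=\int_\BC v(wn(x))\psi(-xy)\,dx,\qquad
W_\omega(\varphi)=\int_{\Lambda_\infty\backslash\BC}\varphi(n(u))\psi(-\omega u)\,du.
\]
The first integral converges for $\Re s>0$ and is continued to all $s$ in \S\ref{sec:jacquet}.

Decompose the discrete spectrum of $L^2(\Gamma\backslash G)$ orthogonally into irreducible subspaces, and let $\Pi(\Gamma)$ be the set of summands other than the constants. For each $\pi\in\Pi(\Gamma)$ fix $(s,d)$ with $\pi\cong\pi_d(s)$, and a unit vector $\varphi_\pi\in\pi$ that corresponds to a multiple of $\phi_{s,d}$. Its normalized Fourier coefficients $A_\omega(\varphi_\pi)$ are defined by (see \S\ref{sec:fourier})
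\begin{equation}\label{eq:A}
\begin{split}
W_\omega(g\varphi_\pi)&=|\Lambda_\infty|\,a_\omega(\varphi_\pi)\,\ell_\omega(g\phi_{s,d}),\qquad g\in G,\\
A_\omega(\varphi_\pi)&=\mu_{s,d}(2\pi\omega)\,a_\omega(\varphi_\pi).
\end{split}
\end{equation}

\subsection{Main Theorem}
Put $J_{s,2d}(z)=J_{-2s-d}(z)J_{-2s+d}(\bar z)$, where $\arg\bar z=-\arg z$, and
\begin{equation}\label{eq:J}
\CJ_{s,d}(z)=\frac{J_{s,2d}(4\pi\sqrt z)-J_{-s,-2d}(4\pi\sqrt z)}{\sin(2\pi s)},\qquad z\in\BCx.
\end{equation}
This does not depend on the choice of $\sqrt z$. It is entire in $s$, because $J_{-p}=(-1)^pJ_p$ for $p\in\BZ$ makes the numerator vanish when $2s\in\BZ$.

\begin{thm}[{\cite[Theorem 2.1]{Qi1}}]\label{thm:main}
For $F\in C_c^\infty(\BCx)$ and $\omega_1,\omega_2\in\Lambda'_\infty\smallsetminus\{0\}$,
\begin{align*}
&\sum_{c\in\Omega(\Gamma)}\frac{Kl_\Gamma(c;\psi_{\omega_1},\psi_{\omega_2})}{|c|}F\Big(\frac{\omega_1\omega_2}{c}\Big)\\
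&\quad=\pi|\Lambda_\infty|^2\sum_{\substack{\pi\in\Pi(\Gamma)\\ \pi\cong\pi_d(s)}}
\frac{A_{\omega_2}(\varphi_\pi)\overline{A_{\omega_1}(\varphi_\pi)}}{(2|d|+1)G_{s,d}}\,\widehat F(s,d)\\
&\qquad+\frac14\sum_\fra\frac1{m_\fra|\Lambda_\fra|}\sum_{d\in m_\fra\BZ}\int_\BR\mu_{it,d}\Big(\frac{\omega_2}{\omega_1}\Big)\\
&\hspace{90pt}\times Z^\fra_\Gamma(\mu_{it,d};0,\omega_2)\overline{Z^\fra_\Gamma(\mu_{it,d};0,\omega_1)}\,\widehat F(it,d)\,dt.
\end{align*}
Here $G_{s,d}=1$ for the principal series, $G_{s,0}=\Gamma(1+2s)/\Gamma(1-2s)$ for the complementary series, and
\[
\widehat F(s,d)=\int_{\BCx}F(z)\,\CJ_{s,d}(z)\,\dx z.
\]
\end{thm}

\begin{rem}
The proof also shows that the left side is a finite sum and that the right side converges absolutely.
\end{rem}

\section{Spectral Analysis of Fourier Coefficients}

\subsection{The Induced Model}\label{sec:jacquet}
For $v\in V(\mu)$ write $v[x]=v(wn(x))$. Multiplying matrices gives
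\begin{equation}\label{eq:action}
\begin{gathered}
(n(u)v)[x]=v[x+u],\qquad (a(y)v)[x]=\mu(y)^{-1}|y|^{-1}v[x/y],\\
(wv)[x]=\mu(x)^{-2}|x|^{-2}v[-1/x].
\end{gathered}
\end{equation}
The open sets $BwN$ and $BwNw$ cover $G$. Hence a smooth function on $\BC$ is of the form $v[x]$ exactly when the last expression in \eqref{eq:action} extends smoothly to $x=0$. This holds for all Schwartz functions. In particular, for $\nu\in C_c^\infty(\BCx)$ we may define $v_\nu\in V(\mu)$ by
\[
v_\nu[x]=\CF\nu(x),\qquad \CF\nu(x)=\int_{\BCx}\nu(y)\psi(xy)\,\dx y.
\]

Let $\partial=\partial/\partial x$. The last formula in \eqref{eq:action}, applied to $wv$, shows that $\partial^lv[x]\ll(1+|x|)^{-2-4\Re s-l}$. The implied constant is bounded by a multiple of the $C^l$-norm of $v|_K$, locally uniformly in $s$. Integration by parts therefore continues the Jacquet integral, for fixed $v|_K$, to an entire function of $s$:
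\[
\ell_y(v)=(2\pi iy)^{-l}\int_\BC\partial^lv[x]\,\psi(-xy)\,dx,\qquad l>-4\Re s.
\]
So for every $s$, the function $y\mapsto\ell_y(v)$ is the restriction to $\BCx$ of the Fourier transform of the tempered distribution $v[x]$. It is continuous, and each $\ell_y$ is a non-zero continuous functional on $V(\mu)$. From this description and \eqref{eq:action},
\begin{gather}
\ell_y(n(u)v)=\psi(uy)\ell_y(v),\qquad \ell_\omega(a(y)v)=\mu(y)^{-1}|y|\,\ell_{\omega y}(v),\label{eq:equiv}\\
\int_{\BCx}\nu(y)\ell_y(v)\,\dx y=\int_\BC\CF\nu(-x)\,v[x]\,dx.\label{eq:weak}
\end{gather}

Put $\mu'=\bar\mu^{-1}=\mu_{-\bar s,d}$. The standard $G$-invariant pairing of $V(\mu)$ with $V(\mu')$ is
\[
\langle v,v'\rangle=\int_Kv(k)\overline{v'(k)}\,dk=\frac1{2\pi}\int_\BC v[x]\overline{v'[x]}\,dx.
\]
Since $|\kappa|^2$ is uniformly distributed in $[0,1]$, we have $\langle\phi_{s,d},\phi_{-\bar s,d}\rangle=1/(2|d|+1)$. The complex conjugate of \eqref{eq:weak}, for $\bar\nu$ and $v'\in V(\mu')$, reads
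\begin{equation}\label{eq:dual}
\int_{\BCx}\nu(y)\overline{\ell_y(v')}\,\dx y=2\pi\langle v_\nu,v'\rangle.
\end{equation}

\subsection{The Parseval Formula}
Let $X$ be the disjoint union of $\Pi(\Gamma)$, with the counting measure, and of the lines $\{(\fra,d,t):t\in\BR\}$ for $d\in m_\fra\BZ$, with the measures $dt/(4\pi m_\fra|\Lambda_\fra|)$. To each $\xi\in X$ we attach a character $\mu$ and two $(\frg,K)$-maps
\[
T:V(\mu)_K\to C^\infty(\Gamma\backslash G),\qquad T':V(\mu')_K\to C^\infty(\Gamma\backslash G).
\]
The spaces $V(\mu)$ and $V(\mu')$ have the same restrictions to $K$. We fix a basis $\{e_j\}$ of the $K$-finite restrictions, orthonormal in $L^2(K)$ and with each $e_j$ in a single $K$-type, and regard $e_j$ as a vector in either space.

For $\xi=(\fra,d,t)$, let $\mu=\mu'=\mu_{it,d}$, and let $Tv=T'v$ be the Eisenstein series
\begin{equation}\label{eq:eis}
\sum_{\gamma\in\Gamma_\fra\backslash\Gamma}v(g_\fra\gamma g),
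\end{equation}
continued from $\Re s>\frac12$ with $v|_K$ fixed.

For $\xi=\pi\cong\pi_d(s)$, let $\mu=\mu_{s,d}$, and let $T,T'$ be the isomorphisms onto the $K$-finite vectors of $\pi$ with
\begin{equation}\label{eq:T}
T\phi_{s,d}=\varphi_\pi,\qquad T'\phi_{-\bar s,d}=\varphi_\pi/(2|d|+1).
\end{equation}
Write $(\cdot,\cdot)$ for the inner product of $L^2(\Gamma\backslash G)$. The invariant pairings $(Tv,T'v')$ and $\langle v,v'\rangle$ agree on the vectors in \eqref{eq:T}, so they are equal by Schur's lemma. Also $T'e_j$ is a multiple of $Te_j$, since the $K$-types have multiplicity one. Thus $\{Te_j\}$ and $\{T'e_j\}$ are dual orthogonal bases of $\pi$.

In this notation, the spectral theorem of Selberg and Langlands \cite{Lan} says that the Eisenstein series are meromorphic in $s$ and regular on $\Re s=0$, and that for $P,Q\in C_c(\Gamma\backslash G)$
\begin{equation}\label{eq:parseval}
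(P,Q)=\frac{(P,1)(1,Q)}{(1,1)}+\int_X\sum_j(P,T'e_j)(Te_j,Q)\,d\xi.
\end{equation}
The convergence is absolute, by the Cauchy--Schwarz inequality.

\subsection{Fourier Coefficients}\label{sec:fourier}
For $\xi\in X$ and $\omega\in\Lambda'_\infty\smallsetminus\{0\}$ there are numbers $\rho_\xi(\omega)$ and $\rho'_\xi(\omega)$ such that, for all $g\in G$ and all $K$-finite $v,v'$,
\begin{equation}\label{eq:rho}
W_\omega(gTv)=\rho_\xi(\omega)\ell_\omega(gv),\qquad W_\omega(gT'v')=\rho'_\xi(\omega)\ell_\omega(gv').
\end{equation}

For $\xi\in\Pi(\Gamma)$ this is the usual Fourier expansion, which also justifies \eqref{eq:A}. It follows from the moderate growth of automorphic forms and the uniqueness of Whittaker models \cite[Theorem 6.3]{JL}: an irreducible $V(\mu)_K$ has, up to scalars, only one $(\frg,K)$-map into the smooth functions $W$ such that $W(n(u)g)=\psi_\omega(u)W(g)$ and $W(a(y))$ grows at most polynomially as $y\to\infty$.

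For the Eisenstein series, take $\Re s$ large and sort the terms of \eqref{eq:eis} into double cosets. The terms with $g_\fra\gamma\in B$ contribute nothing, as $\omega\neq0$. Since $wa(c)=a(1/c)w$, the double coset of $\gamma\in\Gamma_c^\fra$ contributes
\[
\int_\BC v(\gamma n(u)g)\psi(-\omega u)\,du=\frac{\psi(\omega u_2(\gamma))}{\mu(c)|c|}\,\ell_\omega(gv).
\]
As $\ell_\omega$ is non-zero on $V(\mu)_K$ for every $s$, the zeta function inherits the continuation of the Eisenstein series, and \eqref{eq:rho} holds with
\begin{equation}\label{eq:rhoE}
\rho_\xi(\omega)=\rho'_\xi(\omega)=Z^\fra_\Gamma(\mu_{it,d};0,\omega),\qquad\xi=(\fra,d,t).
\end{equation}

\subsection{The Expansion of a Fourier Coefficient}

\begin{lem}\label{lem:expansion}
For $P\in C_c^\infty(\Gamma\backslash G)$ and $\omega\in\Lambda'_\infty\smallsetminus\{0\}$ we have, with absolute convergence,
\[
W_\omega(P)=\int_X\sum_j(P,T'e_j)\,W_\omega(Te_j)\,d\xi.
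\]
\end{lem}

\begin{proof}
Let $\Delta$ be the sum of the squares of a basis of $\frg$ that is orthonormal for the Hilbert--Schmidt norm. This operator is left invariant, elliptic and symmetric, and it is a linear combination of the Casimir operators of $G$ and $K$. Hence $Te_j$ and $T'e_j$ are eigenfunctions with a common eigenvalue $\lambda_j$, which is real because $V(\mu)_K$ is unitarizable.

The order of $\Delta^4$ exceeds $\dim G=6$, so it has a continuous fundamental solution near $1$, smooth away from $1$. Cutting this off gives $h_1,h_2\in C_c(G)$ with
\[
\varphi(1)=\int_G(h_1\,\Delta^4\varphi+h_2\,\varphi)\,dg,\qquad\varphi\in C^\infty(G).
\]
Apply this to $g\mapsto\varphi(n(u)g)$, integrate against $\psi(-\omega u)$ over a period parallelogram, and fold the integral over $G$ onto $\Gamma\backslash G$. We obtain $Q_1,Q_2\in C_c(\Gamma\backslash G)$ with
\[
W_\omega(\varphi)=(\Delta^4\varphi,Q_1)+(\varphi,Q_2),\qquad\varphi\in C^\infty(\Gamma\backslash G).
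\]
Take $\varphi=P$ and expand both inner products by \eqref{eq:parseval}. The term indexed by $(\xi,j)$ is
\[
(P,T'e_j)\big\{\lambda_j^4(Te_j,Q_1)+(Te_j,Q_2)\big\}=(P,T'e_j)\,W_\omega(Te_j).
\]
In the same way, the constant functions contribute a multiple of $W_\omega(1)=0$.
\end{proof}

\section{A Poincar\'e Series and the Kloosterman--Spectral Formula}

\subsection{The Poincar\'e Series}
Let $F,\omega_1,\omega_2$ be as in Theorem \ref{thm:main}, and fix $\eta\in C_c^\infty(\BC)$ with $\int\eta(u)\,du=1$. Define $f$ to be zero on $B$, and on the open cell put
\[
f\big(n(u_1)a(y)wn(u_2)\big)=\psi(\omega_1u_1+\omega_2u_2)\,\eta(u_2)\,|y|\,F(\omega_1\omega_2y).
\]
Then $f\in C_c^\infty(\Gamma_\infty\backslash G)$. The Poincar\'e series
\[
P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f(\gamma g)
\]
is therefore a locally finite sum, and $P\in C_c^\infty(\Gamma\backslash G)$. We compute the two sides of Lemma \ref{lem:expansion} for this $P$ and $\omega=\omega_2$.

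\subsection{The Geometric Side}

\begin{lem}\label{lem:geometric}
We have
\[
W_{\omega_2}(P)=\sum_{c\in\Omega(\Gamma)}\frac{Kl_\Gamma(c;\psi_{\omega_1},\psi_{\omega_2})}{|c|}F\Big(\frac{\omega_1\omega_2}c\Big).
\]
\end{lem}

\begin{proof}
The elements of $\Gamma\cap B$ contribute nothing. On the remaining cosets $\Gamma_\infty$ acts freely from the right, so the double coset of $\gamma\in\Gamma_c^\infty$ contributes
\[
\int_\BC f(\gamma n(u))\psi(-\omega_2u)\,du=\frac{\psi(\omega_1u_1(\gamma)+\omega_2u_2(\gamma))}{|c|}F\Big(\frac{\omega_1\omega_2}c\Big).
\]
The double cosets for which this is non-zero have representatives in a compact subset of $G$, so they are finite in number.
\end{proof}

\subsection{The Spectral Side}

\begin{lem}\label{lem:spectral}
Let $\xi\in X$ have character $\mu$, and put $\nu(y)=\mu(y/\omega_1)F(\omega_2y)$. Then
\[
\sum_j(P,T'e_j)\,W_{\omega_2}(Te_j)=\frac1{2\pi}\,\rho_\xi(\omega_2)\overline{\rho'_\xi(\omega_1)}\,\ell_{\omega_2}(wv_\nu).
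\]
\end{lem}

\begin{proof}
Let $v'\in V(\mu')_K$. Unfold $(P,T'v')$ to $\Gamma_\infty\backslash G$, use the coordinates \eqref{eq:haar}, and integrate over $u_1$ by \eqref{eq:rho}. This gives
\[
(P,T'v')=\frac{\overline{\rho'_\xi(\omega_1)}}{4\pi^2}\int_\BC\psi(\omega_2u)\eta(u)\int_{\BCx}F(\omega_1\omega_2y)\,\overline{\ell_{\omega_1}(a(y)wn(u)v')}\,\frac{\dx y}{|y|}\,du.
\]
Apply \eqref{eq:equiv} in $V(\mu')$ and replace $y$ by $y/\omega_1$. By \eqref{eq:dual}, the inner integral becomes
\[
\int_{\BCx}\nu(y)\,\overline{\ell_y(wn(u)v')}\,\dx y=2\pi\langle v_\nu,wn(u)v'\rangle=2\pi\langle n(-u)wv_\nu,v'\rangle.
\]
Therefore
\[
(P,T'v')=\frac{\overline{\rho'_\xi(\omega_1)}}{2\pi}\langle v_0,v'\rangle,\qquad
v_0=\int_\BC\psi(\omega_2u)\eta(u)\,n(-u)wv_\nu\,du\in V(\mu).
\]
Now $W_{\omega_2}(Te_j)=\rho_\xi(\omega_2)\ell_{\omega_2}(e_j)$. Since $v_0$ is smooth, its expansion $\sum_j\langle v_0,e_j\rangle e_j$ converges in $C^\infty(K)$, and hence $\sum_j\langle v_0,e_j\rangle\ell_{\omega_2}(e_j)=\ell_{\omega_2}(v_0)$. Finally $\ell_{\omega_2}(v_0)=\ell_{\omega_2}(wv_\nu)$, by \eqref{eq:equiv} and $\int\eta=1$.
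\end{proof}

\subsection{The Kloosterman--Spectral Formula}
Lemmas \ref{lem:expansion}, \ref{lem:geometric} and \ref{lem:spectral} together prove the following.

\begin{thm}\label{thm:KS}
With $\nu$ as in Lemma \ref{lem:spectral},
\[
\sum_{c\in\Omega(\Gamma)}\frac{Kl_\Gamma(c;\psi_{\omega_1},\psi_{\omega_2})}{|c|}F\Big(\frac{\omega_1\omega_2}c\Big)
=\frac1{2\pi}\int_X\rho_\xi(\omega_2)\overline{\rho'_\xi(\omega_1)}\,\ell_{\omega_2}(wv_\nu)\,d\xi,
\]
and the integral converges absolutely.
\end{thm}

\section{The Bessel Kernel and the Kuznetsov Trace Formula}

It remains to compute $\ell_{\omega_2}(wv_\nu)$ and to express $\rho_\xi,\rho_\xi'$ in the notation of Theorem \ref{thm:main}.

\subsection{ }
For $\alpha-\beta\in\BZ$, write $x^\alpha\bar x^\beta$ for the character $|x|^{\alpha+\beta}(x/|x|)^{\alpha-\beta}$. For $\nu\in C_c^\infty(\BCx)$ put $\CM\nu(\chi)=\int_{\BCx}\nu(y)\chi(y)\,\dx y$. Tate's local functional equation \cite[\S\S 2.4, 2.5]{Tate} states that for $\chi=x^\alpha\bar x^\beta$ with $\Re(\alpha+\beta)>0$,
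\begin{equation}\label{eq:tate}
\begin{gathered}
\int_{\BCx}\CF\nu(x)\chi(x)\,\dx x=\tau(\chi)\,\CM\nu(\chi^{-1}),\\
\tau(\chi)=i^{\alpha-\beta}(2\pi)^{1-\alpha-\beta}\frac{\Gamma(\alpha)}{\Gamma(1-\beta)}.
\end{gathered}
\end{equation}
We use the second line to define $\tau(\chi)$ whenever $\alpha\notin\BZ$.

In what follows $\eps$ runs over the monomial characters $x^p\bar x^q$ with integers $p,q\geq0$, and $b_\eps=(2\pi i)^{p+q}/(p!\,q!)$. Thus $\psi=\sum_\eps b_\eps\eps$. Since $\nu$ has compact support,
\begin{equation}\label{eq:taylor}
\CF\nu(x)=\sum_\eps b_\eps\,\CM\nu(\eps)\,\eps(x),\qquad\sum_\eps|b_\eps\,\CM\nu(\eps)|<\infty.
\end{equation}

\begin{lem}\label{lem:cut}
Let $\nu_1,\nu_2\in C_c^\infty(\BCx)$, and let $\chi=x^\alpha\bar x^\beta$ with $\alpha\notin\BZ$. Then
\begin{align*}
\int_{\BCx}\CF\nu_1(1/x)\,\CF\nu_2(x)\,\chi(x)\,\dx x
&=\sum_\eps b_\eps\,\tau(\chi\eps^{-1})\,\CM\nu_1(\eps)\,\CM\nu_2(\chi^{-1}\eps)\\
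&\quad+\sum_\eps b_\eps\,\tau(\chi^{-1}\eps^{-1})\,\CM\nu_1(\chi\eps)\,\CM\nu_2(\eps).
\end{align*}
\end{lem}

\begin{proof}
The integrand decays rapidly at $0$ and at $\infty$, because $\CF\nu_1$ and $\CF\nu_2$ are Schwartz functions. Put $D(\chi)=2\pi/\alpha$ if $\alpha=\beta$, and $D(\chi)=0$ otherwise. Then
\[
D(\chi^{-1})=-D(\chi),
\]
and $D(\chi)=\int_{|x|<1}\chi(x)\,\dx x$ when $\Re(\alpha+\beta)>0$. In that range, \eqref{eq:tate} and \eqref{eq:taylor} give
\begin{equation}\label{eq:incomplete}
\int_{|x|>1}\CF\nu_2(x)\chi(x)\,\dx x=\tau(\chi)\,\CM\nu_2(\chi^{-1})-\sum_\eps b_\eps\,\CM\nu_2(\eps)\,D(\chi\eps).
\end{equation}
For any monomials $\eps_1,\eps_2$ we have $|D(\chi\eps_1^{-1}\eps_2)|\leq2\pi/\operatorname{dist}(\alpha,\BZ)$. So for fixed $\alpha-\beta$ both sides of \eqref{eq:incomplete} are holomorphic in $\alpha\in\BC\smallsetminus\BZ$, and the identity holds on all of this set.

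On $|x|>1$ the series \eqref{eq:taylor} for $\CF\nu_1(1/x)$ converges uniformly. Integrating it term by term with \eqref{eq:incomplete}, we find that this region contributes
\begin{multline*}
\sum_\eps b_\eps\,\tau(\chi\eps^{-1})\,\CM\nu_1(\eps)\,\CM\nu_2(\chi^{-1}\eps)\\
-\sum_{\eps_1,\eps_2}b_{\eps_1}b_{\eps_2}\,\CM\nu_1(\eps_1)\,\CM\nu_2(\eps_2)\,D(\chi\eps_1^{-1}\eps_2).
\end{multline*}
The double sum converges absolutely, and hence so does the single one. The substitution $x\mapsto1/x$ shows that the region $|x|<1$ contributes the same expression with $(\nu_1,\nu_2,\chi)$ replaced by $(\nu_2,\nu_1,\chi^{-1})$. Its double sum has $D(\chi^{-1}\eps_1\eps_2^{-1})=-D(\chi\eps_1^{-1}\eps_2)$ as its last factor. The two double sums cancel.
\end{proof}

\begin{lem}\label{lem:bessel}
For every $\mu=\mu_{s,d}$, $\nu\in C_c^\infty(\BCx)$ and $\omega\in\BCx$,
\[
\ell_\omega(wv_\nu)=2\pi^2\int_{\BCx}\nu(y)\,\mu(\omega/y)\,\CJ_{s,d}(\omega y)\,\dx y.
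\]
\end{lem}

\begin{proof}
Both sides are continuous in $\omega$, so it is enough to compare their integrals against $\nu_2(\omega)\,\dx\omega$ for $\nu_2\in C_c^\infty(\BCx)$. On the left we use \eqref{eq:weak} and \eqref{eq:action}, and replace $x$ by $-x$. The identity to be proved becomes
\begin{multline}\label{eq:goal}
\int_{\BCx}\CF\nu(1/x)\,\CF\nu_2(x)\,\mu(x)^{-2}\,\dx x\\
=2\pi^2\iint\nu(y)\nu_2(\omega)\,\mu(\omega/y)\,\CJ_{s,d}(\omega y)\,\dx y\,\dx\omega.
\end{multline}
Both sides are entire in $s$, so we may assume $2s\notin\BZ$. Lemma \ref{lem:cut}, with $\chi=\mu^{-2}=x^{-2s-d}\bar x^{-2s+d}$, shows that the left side equals
\[
\iint\nu(y)\nu_2(\omega)\,\mu(\omega/y)\,\big\{S_\mu(\omega y)+S_{\mu^{-1}}(\omega y)\big\}\,\dx y\,\dx\omega,
\]
where
\[
S_\mu(z)=\mu(z)\sum_\eps b_\eps\,\tau(\mu^{-2}\eps^{-1})\,\eps(z).
\]
For $\eps=x^p\bar x^q$, the reflection formula gives
\begin{align*}
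b_\eps\,\tau(\mu^{-2}\eps^{-1})
&=\frac{(-1)^{d+q}(2\pi)^{1+4s+2p+2q}\,\Gamma(-2s-d-p)}{p!\,q!\,\Gamma(1+2s-d+q)}\\
&=-\frac{2\pi^2}{\sin(2\pi s)}\cdot\frac{(-1)^p(2\pi)^{2s+d+2p}}{p!\,\Gamma(1+2s+d+p)}\cdot\frac{(-1)^q(2\pi)^{2s-d+2q}}{q!\,\Gamma(1+2s-d+q)}.
\end{align*}
The last two factors are the coefficients in the series for $J_{2s+d}(4\pi\sqrt z)$ and $J_{2s-d}(4\pi\overline{\sqrt z})$. Hence $S_\mu$ converges locally uniformly, which justifies taking the sums under the integral, and
\[
S_\mu(z)=-\frac{2\pi^2}{\sin(2\pi s)}\,J_{-s,-2d}(4\pi\sqrt z).
\]
Adding the same formula for $(-s,-d)$ gives $S_\mu+S_{\mu^{-1}}=2\pi^2\CJ_{s,d}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{rem}
By Fourier inversion, $\ell_1(a(y)v_\nu)=\nu(y)/(\mu(y)|y|)$. So Lemma \ref{lem:bessel} is the known kernel formula for Kirillov functions of compact support, here obtained for all $s$ at once.
\end{rem}

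For $\nu(y)=\mu(y/\omega_1)F(\omega_2y)$, Lemma \ref{lem:bessel} gives $\ell_{\omega_2}(wv_\nu)=2\pi^2\mu(\omega_2/\omega_1)\widehat F(s,d)$. The right side in Theorem \ref{thm:KS} is therefore
\begin{equation}\label{eq:final}
\pi\int_X\mu\Big(\frac{\omega_2}{\omega_1}\Big)\rho_\xi(\omega_2)\overline{\rho'_\xi(\omega_1)}\,\widehat F(s,d)\,d\xi.
\end{equation}

\subsection{ }
Let $\xi=\pi\cong\pi_d(s)$ be in the discrete spectrum. By \eqref{eq:A}, \eqref{eq:T} and \eqref{eq:rho},
\[
\rho_\xi(\omega)=|\Lambda_\infty|\,A_\omega(\varphi_\pi)/\mu(2\pi\omega).
\]
We claim that
\begin{equation}\label{eq:rhoprime}
\rho'_\xi(\omega)=\frac{|\mu(2\pi\omega)|^2}{(2|d|+1)G_{s,d}}\,\rho_\xi(\omega).
\end{equation}
For the principal series this holds because $|\mu|=1$ and $T'=T/(2|d|+1)$. For the complementary series, \eqref{eq:T} and \eqref{eq:rho} give
\[
\rho_\xi(\omega)\,\ell_\omega(\phi_{s,0})=W_\omega(\varphi_\pi)=\rho'_\xi(\omega)\,\ell_\omega(\phi_{-s,0}).
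\]
For $\Re s>0$, insert
\[
\phi_{s,0}[x]=(1+|x|^2)^{-1-2s}=\frac1{\Gamma(1+2s)}\int_0^\infty r^{2s}e^{-r(1+|x|^2)}\,dr
\]
into the Jacquet integral. Since $\int_\BC e^{-r|x|^2}\psi(-\omega x)\,dx=(2\pi/r)e^{-4\pi^2|\omega|^2/r}$, rescaling $r$ yields
\[
\ell_\omega(\phi_{s,0})=\frac{2\pi\,|2\pi\omega|^{2s}}{\Gamma(1+2s)}\int_0^\infty r^{2s}e^{-2\pi|\omega|(r+1/r)}\,\frac{dr}r.
\]
Both sides are entire, so this holds for all $s$. The integral is even in $s$ and positive for real $s$. Hence $\ell_\omega(\phi_{s,0})/\ell_\omega(\phi_{-s,0})=|2\pi\omega|^{4s}/G_{s,0}$ for $0<s<\frac12$, which proves \eqref{eq:rhoprime}. In both cases it follows that
\begin{equation}\label{eq:discrete}
\mu\Big(\frac{\omega_2}{\omega_1}\Big)\rho_\xi(\omega_2)\overline{\rho'_\xi(\omega_1)}
=|\Lambda_\infty|^2\,\frac{A_{\omega_2}(\varphi_\pi)\overline{A_{\omega_1}(\varphi_\pi)}}{(2|d|+1)G_{s,d}}.
\end{equation}

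\subsection{ }
By \eqref{eq:discrete}, the part of \eqref{eq:final} over $\Pi(\Gamma)$ is the discrete term in Theorem \ref{thm:main}. On the rest of $X$ we have \eqref{eq:rhoE} and $\pi\,d\xi=dt/(4m_\fra|\Lambda_\fra|)$, which give the continuous term. Theorem \ref{thm:main} now follows from Theorem \ref{thm:KS}. \qed

\end{document}
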